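\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{The Szeg\H{o} condition and uniform asymptotics for the focusing Ablowitz--Ladik soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the soliton gas of the focusing Ablowitz--Ladik system generated by an arbitrary finite positive measure on a spectral interval. Along a ray in the space-time plane, the gas approaches the elliptic wave of that ray, with a constant phase, if and only if the measure satisfies the Szeg\H{o} condition on the corresponding band. We also give one asymptotic formula that is uniform as $|n|+|t|\to\infty$, and we characterize the measures for which it holds. They include all positive continuous densities. This removes the analyticity assumption from the leading-order asymptotics of Chen, Fan, Wang, Yang and Zhang, and covers negative times and all transition zones. It also corrects their estimate at the front of the gas, where the solution is a train of solitons of fixed height.
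\\[6pt]
\noindent{\bf AMS Subject Classification 2020:} 37K60; 37K40; 35B40; 47B35; 42C05.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The focusing Ablowitz--Ladik (AL) system
\begin{equation}\label{AL}
\ii\dot q_n=q_{n+1}-2q_n+q_{n-1}+|q_n|^2(q_{n+1}+q_{n-1}),\qquad n\in\Z,
\end{equation}
is an integrable discretization of the cubic Schr\"odinger equation \cite{AL76}. We consider its soliton gases, that is, limits of $N$-soliton solutions whose eigenvalues accumulate on an interval.

Rigorous asymptotics for such gases were obtained by Girotti \textit{et al.} for the KdV and modified KdV (mKdV) equations \cite{GGJM21,GGJMM23}. Later work allows several bands \cite{YGW26}, or finitely many power or jump singularities of the spectral density \cite{ZY25}. These papers use steepest descent for a Riemann--Hilbert problem, which requires a piecewise analytic density. The gas itself makes sense for a general positive measure, as Rybkin has stressed for KdV \cite{Ryb25}. Uniform control of the transition regions is a separate difficulty, even numerically \cite{BBT26}.

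The AL gas was introduced by Chen, Fan, Wang, Yang and Zhang \cite{CFWYZ26}, who define it for a positive continuous density. For an analytic density they find its behavior as $n\to\pm\infty$ at $t=0$, and as $t\to+\infty$ in five regions. Our purpose is to determine exactly which measures have such asymptotics, and to replace the regional formulas by one that holds in the whole plane.

\subsection{Main results}

Fix $1<\eta_1<\eta_2$ and put
\[
\lambda=\lambda(z)=\frac{1+z}{1-z},\qquad l_i=\frac{\eta_i-1}{\eta_i+1},\qquad \Sigma=[l_1,l_2].
\]
For a finite positive measure $m$ on $\Sigma$, let $H[m]$ be the operator on $L^2(m)$ with kernel $1/(2\pi(z+y))$. Let $\nu_0[m]\ge\nu_1[m]\ge\cdots\geq 0$ be its eigenvalues, completed by zeros if the rank is finite, and set
\[
\Theta[m]=\sum_{k\ge0}\arctan\nu_k[m]=-\Im\ln\det(1-\ii H[m]).
\]
Let $\sigma=r\,dz+\sigma_{\rm sing}$ be any finite positive measure on $\Sigma$. For $p=(x,t)\in\R^2$ define
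\[
V_p=x\ln\lambda+t(\lambda-\lambda^{-1}),\qquad m_p=e^{-V_p}\sigma,\qquad u(p)=-\partial_t\Theta[m_p].
\]
The \emph{soliton gas generated by $\sigma$} is
\begin{equation}\label{gas}
q_n(t)=\ii^{n+1}e^{2\ii t}\,u(n+1,t).
\end{equation}
It solves \eqref{AL}; see Section \ref{s:local}. We have $\lambda(z)\lambda(y)-1=2(z+y)/((1-z)(1-y))$ and $d\lambda=2\,dz/(1-z)^2$. Hence for $\sigma=r\,dz$ this is, up to the symmetry $q\mapsto-q$, the gas of \cite[Theorem 1.1]{CFWYZ26} whose density at $\ii\lambda(z)$ is $r(z)$. We call the points of $\Z\times\R$ \emph{lattice points}.

To an interval $I=[a,b]\subset\Sigma$ with $a<b$ we attach the modulus $\kappa=2\sqrt{ab}/(a+b)$, its complete elliptic integrals $K,K'$, and
\begin{gather*}
P=\frac{2K'}{a+b},\qquad \gamma=\frac{\pi K}{2K'},\qquad d\omega_I=\frac{dz}{P\sqrt{(z^2-a^2)(b^2-z^2)}},\\
A=\frac12\int(\lambda-\lambda^{-1})\,d\omega_I=\frac{\pi}{P\sqrt{(1-a^2)(1-b^2)}}.
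\end{gather*}
Here $\omega_I$ is a probability measure on $I$.

\begin{defn}\label{d:region}
Let $\xi_i=-(\eta_i-\eta_i^{-1})/\ln\eta_i$.
\begin{itemize}
\item The \emph{gas region} is
\[
\G=\{p:\min_\Sigma V_p<0\}=\{t\ge0,\ x<\xi_1t\}\cup\{t\le0,\ x<\xi_2t\}.
\]
Its two \emph{fronts} are the rays through $\mathbf e_1=(\xi_1,1)$ and $\mathbf e_2=(-\xi_2,-1)$.
\item For $p\in\G$, the \emph{band} $I(p)$ is the interval attaining
\begin{equation}\label{MS}
\N(p)=\max_{I\subset\Sigma}\ \frac{-1}{2\gamma_I}\int V_p\,d\omega_I .
\end{equation}
\item The \emph{Szeg\H{o} integral} is $S(p)=\int\ln r\,d\omega_{I(p)}\in[-\infty,\infty)$.
\end{itemize}
\end{defn}

By Proposition \ref{p:eq}, the band is unique, depends continuously on the direction of $p$, and shrinks to $l_i$ at the $i$-th front. For $t>0$ it plays the role of $\ii[\eta_1,\alpha(\xi)]$ in \cite{CFWYZ26}. From now on $a,b,\kappa,\gamma,A,\omega$ refer to $I(p)$. The elliptic wave of the ray through $p$, with phase $\Delta$, is
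\begin{equation}\label{U}
\begin{split}
U_{p,\Delta}(p')&=\frac{b-a}{\sqrt{(1-a^2)(1-b^2)}}\,\nd\Big(\frac K\gamma\Big(\Delta-\int V_{p'}\,d\omega\Big),\kappa\Big)\\
&=A\sum_{k\in\Z}\sech\Big(\Delta-\int V_{p'}\,d\omega-(2k+1)\gamma\Big).
\end{split}
\end{equation}
The second equality is the classical series $\operatorname{dn}v=\frac{\pi}{2K'}\sum_k\sech\frac{\pi(v-2kK)}{2K'}$; cf.\ \cite{Boy84}. The modulus in \cite{CFWYZ26} is printed as $a/b$, but the theta quotient derived there corresponds to its Landen transform $\kappa$.

\begin{theorem}\label{t:ray}
Let $\mathcal C\subset\G$ be a ray, or the union of the rays through a compact arc of the unit circle. For any finite positive measure $\sigma$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a continuous function $\Delta$ of the direction on $\mathcal C$ such that, for every $R>0$,
\[
u(p')=U_{p,\Delta(p)}(p')+o(1),\qquad p\to\infty,\quad p\in\mathcal C,
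\]
uniformly over lattice points $p'$ with $|p'-p|\le R$.
\item[\rm(b)] The restriction of $S$ to $\mathcal C$ is finite and continuous.
\end{itemize}
If these hold, one can take $\Delta=S$, and $\Delta$ is unique modulo $2\gamma$.
\end{theorem}

For a single ray, (b) is just the Szeg\H{o} condition $\int_a^b\ln r\,((z-a)(b-z))^{-1/2}dz>-\infty$. The singular part of $\sigma$ is arbitrary.

Near the fronts the wave breaks up into individual solitons, and the phase needs a correction. Let $c_i>0$ and $\beta_i>-1$. Put $\beta=\beta_1$ for $t\ge0$ and $\beta=\beta_2$ for $t<0$, and set
\[
N_k=k+\frac{1+\beta}2,\qquad \mu_k=\ln\frac{k!\,\Gamma(k+1+\beta)}{2\pi(N_k/e)^{2N_k}}.
\]
By Stirling's formula, $\mu_k\to0$ as $k\to\infty$.

\begin{theorem}\label{t:plane}
Let $\Delta$ be a continuous function of the direction on $\G$ such that $e^{\Delta}\sim c_i(|I|/4)^{\beta_i}$ at the $i$-th front, $i=1,2$. Define $\mathcal U(p)=0$ for $p\notin\G$, and for $p\in\G$ let
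\begin{equation}\label{Lk}
\mathcal U(p)=A\sum_{k\ge0}\sech L_k(p),\qquad L_k=(2\N-2k-1)\gamma+\Delta+\mu_k .
\end{equation}
For any finite positive measure $\sigma$, the asymptotics
\begin{equation}\label{unif}
q_n(t)=\ii^{n+1}e^{2\ii t}\,\mathcal U(n+1,t)+o(1),\qquad |n|+|t|\to\infty,
\end{equation}
holds if and only if $S=\Delta$ on $\G$ and
\begin{equation}\label{edge}
\sigma\{z:|z-l_i|\le\epsilon\}\sim\frac{c_i}{1+\beta_i}\,\epsilon^{1+\beta_i},\qquad \epsilon\to0,\quad i=1,2.
\end{equation}
\end{theorem}

\begin{cor}\label{c:train}
Suppose that $\ln r\in L^{2+\delta}(\Sigma)$ for some $\delta>0$, that $r(z)\sim c_i|z-l_i|^{\beta_i}$ as $z\to l_i$, and that $\sigma_{\rm sing}\{|z-l_i|\le\epsilon\}=o(\epsilon^{1+\beta_i})$. Then \eqref{unif} holds with $\Delta=S$. In particular it holds, with $\beta_i=0$, for every positive continuous density.

Moreover, let $X=(n+1)\ln\eta_1+t(\eta_1-\eta_1^{-1})$ and $T=tV'_{\mathbf e_1}(l_1)$. For each $M\in\mathbb N$, uniformly for $|X|\le M\ln t$ as $t\to+\infty$,
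\begin{equation}\label{train}
|q_n(t)|=\frac{\eta_1-\eta_1^{-1}}2\sum_{k=0}^{M}\sech\Big(X+(2k+1+\beta_1)\ln T-\ln\frac{c_1k!\,\Gamma(k+1+\beta_1)}{2\pi(2l_1)^{2k+1}}\Big)+o(1).
\end{equation}
\end{cor}

The error term cannot be improved for continuous densities.

\begin{prop}\label{p:rate}
Let $0<\epsilon_n\to0$ as $n\to-\infty$. There is a positive continuous $r$ such that, for $\sigma=r\,dz$ and $p=(n,0)$, the error $u(p)-U_{p,S}(p)$ is not $O(\epsilon_n)$.
\end{prop}

We compare these results with \cite[Theorems 1.2 and 1.5]{CFWYZ26}. Formula \eqref{unif} contains the leading terms of the elliptic asymptotics found there, without analyticity. It also covers $t\to-\infty$ and the zone $\ln t\ll-X\ll t$, which the estimates there do not reach. We do not recover the explicit rates that \cite{CFWYZ26} gives for analytic densities.

Formula \eqref{train} shows that \cite[Theorem 1.5(2)]{CFWYZ26} is false as printed. In the layer $T_I^{(m)}=\{|X+2m\ln t|<\ln t\}$, it bounds $q_n$ by the minimum of $t^{2m-1}e^{X}$ and $t^{-2m-1}e^{-X}$, hence by $O(t^{-1})$. In fact a soliton of height $(\eta_1-\eta_1^{-1})/2$ sits between any two consecutive layers. Replacing the minimum by the maximum removes the contradiction. Soliton trains of this kind were discovered by Khruslov \cite{Khr76} for step-like KdV data. For step-like mKdV data, Bertola and Minakov \cite{BM19} studied their matching with the elliptic zone under analyticity assumptions.

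Our method is variational. It starts from the formula of Fisher and Micchelli \cite{FM80}, which expresses $\nu_k$ as a minimum over Blaschke products. For a fixed Szeg\H{o} measure, the related approximation problems were studied by Baratchart, Prokhorov and Saff \cite{BPS01}. Here the weight varies, and the band has a moving edge and may collapse. For orthogonal polynomials, varying weights were treated by Totik \cite{Tot94}, whose discretization of potentials we use, and moving or collapsing supports by Denisov and Yattselev \cite{DY26}. Our admissibility condition and our compactness argument for Szeg\H{o} functions have close counterparts in \cite{DY26}. The necessity statements rest on a rigidity lemma: the local profile of $u$ determines $\Theta$ modulo $\pi/2$.

Section \ref{s:spec} relates $u$ to the eigenvalues in both directions, and Section \ref{s:aux} constructs the band. Section \ref{s:eig} gives the asymptotics of the eigenvalues, using the lemma of Appendix \ref{a:disc}. The main results are proved in Section \ref{s:proofs}.

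\paragraph{Notations}
\begin{itemize}
\item $c,C$ are positive constants which may change from line to line, and $\asymp$ denotes a two-sided bound.
\item $G(z,y)=\ln|(z+y)/(z-y)|$ and $G\rho(z)=\int G(z,y)\,d\rho(y)$.
\item Given $I=[a,b]$, the variable $s$ is defined by $z=\frac12(a+b)+\frac12|I|s$. Functions and measures are transferred to $s$ without change of name.
\item To prove a limit along a sequence, it suffices to prove it along some subsequence of every subsequence. We therefore pass to subsequences freely, and often omit the sequence index $j$.
\end{itemize}

\section{The soliton gas solution and its spectral characterization}\label{s:spec}

\subsection{A minimax formula}

Let $H^2$ be the Hardy space of $\Re z>0$, with $\|f\|^2=\int_\R|f(\ii y)|^2dy$. Its reproducing kernel is $1/(2\pi(z+\bar y))$. So $H[m]$ has the same nonzero eigenvalues as the operator $\mathcal T[m]$ of the form $\int|f|^2dm$ on $H^2$. This operator is the integral against $m$ of a continuous family of rank-one operators. Thus $m\mapsto\mathcal T[m]$ is continuous from weak convergence to trace norm. Consequently $\Theta[m]$ and, for real $g\in C(\Sigma)$,
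\[
\partial_g\Theta[m]:=\frac{d}{dh}\Theta[e^{hg}m]\Big|_{h=0}=\tr\big(gH(1+H^2)^{-1}\big)=\tr\big(\mathcal T[gm](1+\mathcal T[m]^2)^{-1}\big)
\]
are weakly continuous in $m$. Put $u[m]=\partial_{\lambda-1/\lambda}\Theta[m]$, so that $u(p)=u[m_p]$.

\begin{lemma}[\cite{FM80}]\label{l:FM}
We have $\nu_k[m]=\min_B\|H[|B|^2m]\|$, where $B$ runs over the Blaschke products of degree $k$ in $\Re z>0$.
\end{lemma}

\begin{proof}
Since $BH^2$ has codimension $k$, the min-max principle gives ``$\le$''. The bilinear Hankel form $\int f_1f_2\,dm$ has singular values $\nu_k$. By the Adamyan--Arov--Krein theorem, there is a Hankel form of rank at most $k$ at distance $\nu_k$ from it. By Kronecker's theorem, the latter form vanishes on $BH^2\times H^2$ for some $B$ of degree $k$; see \cite[Chapters 1 and 4]{Pel03} for both theorems. Taking $f_1=Bf$ and $f_2(z)=\overline{f_1(\bar z)}$ gives $\int|Bf|^2dm\le\nu_k\|f\|^2$.
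\end{proof}

Multiplying the optimal $B$ by $(z-l_1)/(z+l_1)$, we get
\begin{equation}\label{gap}
\nu_{k+1}[m]\le\Big(\frac{l_2-l_1}{l_2+l_1}\Big)^2\nu_k[m].
\end{equation}
Hence $\sum_k\nu_k/(1+\nu_k^2)\le C$. Since also $\tr H[m]=\int dm/(4\pi z)$, we have, uniformly in $m$,
\begin{equation}\label{bounds}
|\partial_g\Theta[m]|\le C\|g\|_\infty,\qquad 0\le u[m]\le C,\qquad u[m]+\Theta[m]\le C\,m(\Sigma).
\end{equation}

\subsection{Locality of the flows}\label{s:local}

Write $\Theta_n=\Theta[\lambda^{-n}m]$ and $u_n=u[\lambda^{-n}m]$. Let $\mathcal P$ be the real span of the functions $y(1-y^2)^{-i}$, $i\ge1$. It is dense in $C(\Sigma)$ by the Weierstrass theorem. The next lemma is a form of the usual recursion for the AL hierarchy.

\begin{lemma}\label{l:local}
{\rm(a)} $u_n=\tan(\Theta_{n-1}-\Theta_{n+1})$.

{\rm(b)} For each $g\in\mathcal P$ there are $M$ and a smooth function $F_g$ on $\R^{2M+1}$, independent of $m$, such that $\partial_g\Theta[\lambda^{-n}m]=F_g(u_{n-M},\dots,u_{n+M})$.
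\end{lemma}

\begin{proof}
By weak continuity we may assume that $\lambda^{-n}m=2\pi\sum_yd_y^2\delta_y$ is a finite sum. Then $H=(d_yd_{y'}/(y+y'))$. With $Z=\operatorname{diag}(y)$ we have $ZH+HZ=\mathbf d\mathbf d^T$. Put
\[
\mathbf v=(1-\ii H)^{-1}\mathbf d,\qquad \psi_n(z)=1+\ii\,\mathbf d^T(z+Z)^{-1}\mathbf v,\qquad z\in\R.
\]
Then $\mathbf v_y=d_y\psi_n(y)$. Using $\mathbf d\mathbf d^TZ^{-1}=ZHZ^{-1}+H$ and the formula for a rank-one perturbation of a determinant, we get
\[
\psi_n(z)=1+\ii\sum_y\frac{d_y^2\psi_n(y)}{z+y},\qquad \psi_n(0)=\frac{\det(1+\ii H)}{\det(1-\ii H)}=e^{2\ii\Theta_n}.
\]
The matrix $\Xi=H(1+H^2)^{-1}$ satisfies $Z\Xi+\Xi Z=\Re(\mathbf v\mathbf v^*)$. So $2y\,\Xi_{yy}=d_y^2|\psi_n(y)|^2$. Comparing residues gives
\begin{equation}\label{Y}
\psi_n(z)\overline{\psi_n(-z)}=1+\ii Y_n(z),\qquad Y_n(z)=\partial_{g_z}\Theta[\lambda^{-n}m],\qquad g_z(y)=\frac{4zy}{z^2-y^2}.
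\end{equation}
In particular $Y_n(1)=u_n$.

Identify $\mathbb C$ with $\R^2$, and let $M_n(z)$ be the real rational matrix with columns $\psi_n(z)$ and $\ii\psi_n(-z)$. It tends to the identity at infinity, and $\det M_n=1$ by \eqref{Y}. At $z=y$, the residue of its second column is $d_y^2$ times the first column. At $z=-y$ the same holds with the columns exchanged. With $\mathsf D=\operatorname{diag}(1,-1)$, the matrix $M_{n+1}(z)(1-z\mathsf D)$ satisfies the same residue conditions. Therefore
\[
M_{n+1}(z)(1-z\mathsf D)M_n(z)^{-1}=M_{n+1}(0)M_n(0)^{-1}-z\mathsf D.
\]
The constant term is the rotation by $\phi_n=2(\Theta_{n+1}-\Theta_n)$. This relation and its inverse give
\begin{equation}\label{rec}
(1-z)\psi_{n+1}=e^{\ii\phi_n}\psi_n-z\overline{\psi_n},\qquad (1+z)\psi_{n-1}=e^{-\ii\phi_{n-1}}\psi_n+z\overline{\psi_n}.
\end{equation}
Let $\Pi^+=e^{\ii\phi_n}\psi_n(z)\psi_n(-z)$ and $\Pi^-=e^{\ii\phi_{n-1}}\overline{\psi_n(z)\psi_n(-z)}$. By \eqref{Y} and \eqref{rec},
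\begin{gather*}
(1-z^2)Y_{n\pm1}=(1+z^2)Y_n+2z\Im\Pi^\pm,\\
|\Pi^\pm|^2=1+Y_n^2,\qquad \Pi^+\Pi^-=(1+Y_n^2)e^{2\ii(\Theta_{n+1}-\Theta_{n-1})}.
\end{gather*}
Setting $z=1$ in the first equation of \eqref{rec} and $z=-1$ in the second, we find $\Pi^\pm(1)=1-\ii u_n$. This proves (a).

As $\arg\Pi^++\arg\Pi^-$ does not depend on $z$, we also obtain, for $z$ near $1$,
\[
\sum_\pm\arcsin\frac{(1+z^2)Y_n-(1-z^2)Y_{n\pm1}}{2z\sqrt{1+Y_n^2}}=2\arctan u_n.
\]
Differentiate this $i\ge1$ times at $z=1$. The term $Y_n^{(i)}(1)$ has coefficient $2/(1+u_n^2)$. All other terms are smooth functions of lower derivatives of $Y_n$ and $Y_{n\pm1}$ at $1$. By induction, $Y_n^{(i)}(1)$ is a universal smooth function of $u_{n-i},\dots,u_{n+i}$. The $z$-derivatives of $g_z$ at $1$ span $\mathcal P$, so (b) follows.
\end{proof}

Differentiating (a) in $t$ gives
\begin{equation}\label{dmkdv}
\dot u_n=(1+u_n^2)(u_{n+1}-u_{n-1}),
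\end{equation}
which is \eqref{AL} for the function \eqref{gas}.

\subsection{Passing between the eigenvalues and the solution}

\begin{lemma}\label{l:sum}
Let $m_j$ be measures on $\Sigma$, let $\N_j\ge0$, and let $A_j$ be bounded. Let $L_{j,k}\in[-\infty,\infty)$ satisfy $L_{j,k}/(\N_j-k)\ge c$ for $|k-\N_j|\ge C$. Suppose that, for every $h\in\R$ and all integers $k_j\ge0$ with $k_j-\N_j$ bounded,
\[
\arctan\nu_{k_j}[e^{h(\lambda-1/\lambda)}m_j]-\arctan\exp(L_{j,k_j}+2hA_j)\to0 .
\]
Then $\Theta[m_j]=\sum_{k\ge0}\arctan e^{L_{j,k}}+o(1)$ and $u[m_j]=A_j\sum_{k\ge0}\sech L_{j,k}+o(1)$.
\end{lemma}

\begin{proof}
Consider
\[
D_j(h)=\Theta[e^{h(\lambda-1/\lambda)}m_j]-\sum_{k\ge0}\arctan\exp(L_{j,k}+2hA_j).
\]
For fixed $h$ and $M$, the terms with $|k-\N_j|\le M$ contribute $o(1)$. Apply the hypothesis at the two extreme indices and then \eqref{gap}. This shows that the remaining terms of each series differ from $0$ (for larger $k$) or $\pi/2$ (for smaller $k$) by a total of $O(e^{-cM})+o(1)$. Thus $D_j(h)\to0$. By \eqref{bounds} and \eqref{dmkdv}, $D_j''$ is uniformly bounded on $[-1,1]$. Hence $D_j'(0)\to0$.
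\end{proof}

\begin{lemma}[Rigidity]\label{l:rigid}
Suppose that $u[\lambda^{-n}m_j]-u[\lambda^{-n}m_j']\to0$ for every $n\in\Z$. Then, for every convergent sequence $g_j$ in $C(\Sigma)$, the distance from $\Theta[e^{g_j}m_j]-\Theta[e^{g_j}m_j']$ to $\frac\pi2\Z$ tends to zero.
\end{lemma}

\begin{proof}
Put $D_j(g)=\Theta[e^gm_j]-\Theta[e^gm_j']$, and first let $g\in\mathcal P$. By Lemma \ref{l:local}, the sequence $u_n(h)=u[\lambda^{-n}e^{hg}m]$ solves
\[
\partial_hu_n=(1+u_n^2)\big(F_g(u_{n-1-M},\dots,u_{n-1+M})-F_g(u_{n+1-M},\dots,u_{n+1+M})\big).
\]
On uniformly bounded sequences, the right side is Lipschitz in the norm $\sum_n2^{-|n|}|u_n|$. By \eqref{bounds} and Gronwall's inequality, the solutions for $m_j$ and $m_j'$ differ by $o(1)$ in this norm, uniformly for $0\le h\le1$. Integrating $F_g$ in $h$ gives $D_j(g)-D_j(0)\to0$. By \eqref{bounds} the maps $D_j$ are uniformly Lipschitz. So the same holds for every $g\in C(\Sigma)$, and $D_j(g_j)-D_j(0)\to0$.

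By \eqref{gap}, the sets $\{\ln\nu_k[m_j]\}$ and $\{\ln\nu_k[m_j']\}$ are uniformly separated. We may assume that they converge locally to separated, possibly empty, sets $\Lambda,\Lambda'\subset\R$. Taking $g$ equal to a constant $h$, we see that $\sum_\ell(\arctan e^{\ell+h}-\arctan e^\ell)$ is the same for $\Lambda$ and $\Lambda'$. Hence
\[
\sum_{\ell\in\Lambda}\sech(\ell+h)=\sum_{\ell\in\Lambda'}\sech(\ell+h).
\]
Both sides are meromorphic in $h$, and comparing poles gives $\Lambda=\Lambda'$. Choose $R\notin\Lambda$. Modulo $\pi/2$, both $\Theta[m_j]$ and $\Theta[m_j']$ converge to $\sum_{\ell<R}\arctan e^\ell-\sum_{\ell>R}\arctan e^{-\ell}$, with sums over $\Lambda$.
\end{proof}

\section{The auxiliary functions}\label{s:aux}

The measure $\omega=\omega_I$ is the Green equilibrium measure of $I$ in $\Re z>0$. Its potential is
\[
G\omega(z)=\frac\pi P\Re\int_0^z\frac{dy}{\sqrt{(y^2-a^2)(y^2-b^2)}}.
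\]
By Landen's transformation this equals $\gamma$ on $I$, and it is smaller elsewhere. The function
\[
\zeta(z)=\exp\Big(-\gamma-\int\ln\frac{z-y}{z+y}\,d\omega(y)\Big)
\]
maps $\{\Re z>0\}\setminus I$ conformally onto the annulus $e^{-\gamma}<|\zeta|<1$. The two sides of $I$ go to $\zeta=e^{\mp\ii\theta}$, where $\theta=\pi\omega([z,b])$. The harmonic function $\sinh(n(\gamma+\ln|\zeta|))\cos(n\arg\zeta)$ shows that
\begin{equation}\label{cos}
G(\cos n\theta\cdot\omega)=\frac{\tanh n\gamma}{n}\cos n\theta\quad\text{on }I,\qquad n\ge1.
\end{equation}
Always $\gamma\ge\gamma_\Sigma>0$ and $P\asymp1$. As $I$ shrinks to a point $l$, we have $e^{-\gamma}\sim|I|/(8l)$, and in the variable $s$ the ratio of $\omega$ to the arcsine law tends to $1$ uniformly.

The function $V_{\mathbf e_i}$ has a simple zero at $l_i$ and is positive elsewhere on $\Sigma$. If the direction of $p$ tends to that of $\mathbf e_i$, we write $T=|tV_{\mathbf e_i}'(l_i)|$. Then
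\begin{equation}\label{front}
V_p(z)-V_p(l_i)=(1+o(1))\,|t|\,V_{\mathbf e_i}(z)\quad\text{uniformly on }\Sigma .
\end{equation}

The quotient in \eqref{MS} is a Green version of the Mhaskar--Saff functional \cite{ST97}. The function $W$ below is, up to normalization, the real part of the usual $g$-function.

\begin{prop}\label{p:eq}
For $p\in\G$, the maximum in \eqref{MS} is attained at a unique interval $I$, which depends continuously on $p$. There is a positive measure $\rho$ on $I$, of mass $\N$, with the following properties. The constants depend only on $\Sigma$.
\begin{itemize}
\item[\rm(a)] $W=V_p+2G\rho$ vanishes on $I$. On $\Sigma\setminus I$ we have $W\ge c\,\N\min(d,d^{3/2})$, where $d=|s|-1$.
\item[\rm(b)] For all intervals $J'\subset J\subset I$,
\begin{equation}\label{doubling}
C^{-1}\Big(\frac{|J'|}{|J|}\Big)^3\le\frac{\rho(J')}{\rho(J)}\le C\Big(\frac{|J'|}{|J|}\Big)^{1/2}.
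\end{equation}
Every sequence $p_j\in\G$ has a subsequence along which the densities of $\rho/\N$ in the variable $s$ converge locally uniformly on $(-1,1)$ to a positive continuous function.
\item[\rm(c)] $\N\asymp|p|\,|I|$. Moreover, $|I|\to0$ exactly when the direction of $p$ approaches the fronts. At the $i$-th front, $l_i\in I$ and $\N\sim T|I|/4$.
\end{itemize}
\end{prop}

\begin{proof}
The map $E=(\lambda+\lambda^{-1})/2$ sends $\Re z>0$ conformally onto $\overline{\mathbb C}\setminus[-1,1]$, and $dV_p/dE=(x+2tE)/\sqrt{E^2-1}$. For an arbitrary interval $I$, with image $[E_a,E_b]$, set
\[
\mathcal R=\sqrt{(E^2-1)(E-E_a)(E-E_b)}\sim E^2,\qquad Q=(x+2tE)\Big(E-\frac{E_a+E_b}2\Big)+Q_0 .
\]
The constant $Q_0$ is fixed by $\int_1^{E_a}Q\,dE/\mathcal R=0$. Thus $Q$ has a zero $E_0\in(1,E_a)$. The function $W=\Re\int_1^EQ\,dE/\mathcal R$ is single valued and vanishes on both cuts. The difference $W-\Re V_p$ is continuous on the sphere, zero on $[-1,1]$, and harmonic off the cuts. Computing the jump of its normal derivative, we get
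\[
W=V_p+2G\rho\ \text{ on }\Sigma,\qquad d\rho=-\frac{Q\,dE}{2\pi|\mathcal R|}\ \text{ on }I.
\]
Integration against $\omega$ gives $\rho(I)=-\int V_p\,d\omega/(2\gamma)$.

\emph{Choice of the interval.} Let $l=l_1$ if $t\ge0$ and $l=l_2$ if $t<0$, so that $V_p(l)<0$. Take $I$ short, with endpoint $l$. Then $\rho(I)\asymp1/\ln(1/|I|)$, while $Q$ varies by $O(|I|)$ on $I$; here $p$ is fixed. So $Q<0$ on $I$. Enlarge $I$ until either $I=\Sigma$ or $\max_IQ=0$ for the first time.

Suppose that this stops at $I\ne\Sigma$. Then $t\neq0$, since for $t=0$ we have $Q=x(E-E_0)<0$ on $I$. Now $Q$ is strictly convex for $t>0$ and strictly concave for $t<0$, and $E_0<E_a$. So its zero in $I$ is the moving endpoint, which we call $E_{\rm s}$. Denote the other endpoint by $E_{\rm h}$. Then $Q=2t(E-E_0)(E-E_{\rm s})$, and for $E>1$ outside the band,
\begin{equation}\label{Wp}
\frac{dW}{dE}=\frac{2t(E-E_0)}{\sqrt{E^2-1}}\sqrt{\frac{E-E_{\rm s}}{E-E_{\rm h}}},\qquad x=-2tE_0+t(E_{\rm h}-E_{\rm s}).
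\end{equation}
The point $E_0$ is the mean of $E$ over $(1,E_a)$ with weight $((E-E_{\rm s})/((E-E_{\rm h})(E^2-1)))^{1/2}$. This mean is continuous in $E_{\rm s}$, up to and including $E_{\rm s}=E_{\rm h}$. Hence $1+c\le E_0\le E_a-c$. It follows that $|p|\asymp|t|$ and $\rho(I)\asymp|t||I|$. As $|I|\to0$, it also follows that
\[
\rho(I)\sim\tfrac14|dV_p/dE|\,(E_b-E_a)\sim\tfrac14|V_p'(l)|\,|I|.
\]
For $t>0$, $W$ increases to the right of $E_b$. For $t<0$, $W$ increases from $0$ on $(1,E_0)$ and decreases to $0$ on $(E_0,E_a)$. In both cases, integrating \eqref{Wp} gives
\[
W(z)\ge c|t|\int_0^{\operatorname{dist}(z,I)}\sqrt{\frac{y}{y+|I|}}\,dy,\qquad z\in\Sigma,
\]
which is (a) with $\rho(I)$ in place of $\N$.

If instead $I=\Sigma$, then (a) is immediate. Also $\rho(I)\asymp|p|$, because $p\mapsto Q$ is linear and injective and $Q\le0$ on $I$.

\emph{Maximality.} For any interval $J\subset\Sigma$,
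\[
-\int V_p\,d\omega_J=2\int G\omega_J\,d\rho-\int W\,d\omega_J\le2\gamma_J\,\rho(I),
\]
with equality only if $I\subset J\subset I$. So $I$ is the unique maximizer and $\rho(I)=\N$. The quotient in \eqref{MS} extends continuously by $0$ to degenerate intervals. Therefore the maximizer is continuous in $p$. At the fronts $\N/|p|\to0$ by \eqref{MS}, so $|I|\to0$. This proves (a) and (c).

\emph{Proof of (b).} Rescale $[E_a,E_b]$ affinely to $[-1,1]$. The new variable is uniformly bi-Lipschitz in $s$. In it, $\rho$ is comparable to $|Q|\omega_0$, where $\omega_0$ is the arcsine law. We have
\[
c\frac{|J'|}{|J|}\le\frac{\omega_0(J')}{\omega_0(J)}\le C\Big(\frac{|J'|}{|J|}\Big)^{1/2},\qquad \max_{J'}|Q|\ge c\Big(\frac{|J'|}{|J|}\Big)^2\max_J|Q|.
\]
By Markov's inequality, $\rho(J)\asymp\omega_0(J)\max_J|Q|$. This gives \eqref{doubling}. Finally, the polynomials $Q/\N$ have norm $\asymp1$ in the rescaled variable, and all their zeros are real and outside $(-1,1)$. So any limit of them has no zero in $(-1,1)$.
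\end{proof}

\section{Asymptotic analysis of the eigenvalues}\label{s:eig}

Let $p_j\in\G$, and let $\sigma_j$ be measures on $\Sigma$ with densities $r_j$. Suppose that the bands converge, possibly to a point. Then, in the variable $s$, the measures $\omega$ converge to a limit $\omega_*$. Put $S_j=\int\ln r_j\,d\omega$. If $S_j$ is finite, let $\tilde\sigma_j$ be the measure $2|I|^{-1}e^{-S_j}\sigma_j$ in the variable $s$; its density is $e^{-S_j}r_j$.

\begin{defn}
The sequence $(p_j,\sigma_j)$ is \emph{admissible} if the bands converge, $\N\to\infty$, each $S_j$ is finite, and:
\begin{itemize}
\item $\tilde\sigma_j([-R,R])\le CR^C$ for all $R\ge1$;
\item $\tilde\sigma_j$ converges vaguely on $\R$ to a measure whose density $\tilde r$ satisfies $\int\ln\tilde r\,d\omega_*=0$.
\end{itemize}
\end{defn}

If $g_j$ converges in $C(\Sigma)$, then replacing $\sigma_j$ by $e^{g_j}\sigma_j$ preserves admissibility and adds $\int g_j\,d\omega$ to $S_j$.

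\begin{prop}\label{p:key}
Let $k=k_j\ge0$ be integers with $k-\N$ bounded.
\begin{itemize}
\item[\rm(a)] If $(p_j,\sigma_j)$ is admissible, then $\ln\nu_k[e^{-V_{p_j}}\sigma_j]=(2\N-2k-1)\gamma+S_j+o(1)$.
\item[\rm(b)] If $p_j\to\infty$ along a ray in $\G$ on which $S=-\infty$, then $\nu_k[m_{p_j}]\to0$.
\end{itemize}
\end{prop}

The proof occupies Sections \ref{s:norm}--\ref{s:lower}. We assume that the densities in Proposition \ref{p:eq}(b) converge. We write $m=e^{-V_{p_j}}\sigma_j$ and $L=(2\N-2k-1)\gamma+S_j$.

\subsection{Normalization}\label{s:norm}

Let $f(z)=((z+a)(z+b))^{-1/2}\in H^2$. An elementary integral gives
\[
\int\frac{d\omega(y)}{2\pi(z+y)f(y)}=\frac{f(z)}{2P}.
\]
Pairing this with $f$ yields $\|f\|^2=2P$. For a Blaschke product $B$ of degree $k$, define
\[
\hat\sigma=\frac{e^{\gamma-S_j}f^2}{P}\sigma_j,\qquad \hat B=e^{2(k-\N)\gamma-V_p}|B|^2,\qquad \varphi_z(y)=\frac{P}{\pi(z+y)f(z)f(y)}.
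\]
The functions $\varphi_z$, $z\in\Sigma$, are uniformly bounded and Lipschitz on $\Sigma$, and $\int\varphi_z\,d\omega=1$. We have $|B|^2m=e^LPf^{-2}\hat B\hat\sigma$. Testing the quadratic form on $f$, and applying the Schur test with the function $f$, we obtain
\begin{equation}\label{twoside}
\frac12\int\hat B\,d\hat\sigma\ \le\ e^{-L}\|H[|B|^2m]\|\ \le\ \frac12\sup_{z\in\Sigma}\int\varphi_z\hat B\,d\hat\sigma .
\end{equation}

The density of $\hat\sigma$ with respect to $\omega$ is
\[
v=r_j\exp\big(\gamma-S_j-\tfrac12G(\cdot,a)-\tfrac12G(\cdot,b)\big),\qquad\text{so}\qquad\int\ln v\,d\omega=0 .
\]
The ratio $\hat\sigma/\tilde\sigma_j=|I|e^\gamma f^2/(2P)$ is $\asymp1$ on $\Sigma$, and it converges uniformly near $-1\le s\le1$. Also $v/(e^{-S_j}r_j)$ is $\sqrt{1-s^2}$ times a uniformly convergent positive function, and its logarithm has $\omega$-mean zero. Hence, near $[-1,1]$, $\hat\sigma$ converges vaguely to a measure $\hat\sigma_*$ whose $\omega_*$-density $v_*$ satisfies $\int\ln v_*\,d\omega_*=0$.

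We use the variational formula for entropy \cite[Lemma 2.3.3]{Sim05}. Over positive $\chi\in C[-1,1]$ with $\int\ln\chi\,d\omega_*=0$, it states that
\begin{equation}\label{entropy}
\inf_\chi\int_{[-1,1]}\chi\,d\hat\sigma_*=\exp\int\ln v_*\,d\omega_* .
\end{equation}
Given $0<\epsilon<1$, choose such a $\chi$ with integral less than $1+\epsilon$, and extend it continuously by constants. For small $\delta>0$ and large $j$, we then have $\int_{|s|\le1+\delta}\chi\,d\hat\sigma<1+\epsilon$. Moreover, $y=\ln(\chi v)$ satisfies $\int y\,d\omega\to0$. Therefore
\[
\int(e^y-1-y)\,d\omega+\int_{|s|\le1+\delta}\chi\,d(\hat\sigma-v\omega)\le2\epsilon,
\]
and both terms are nonnegative. With $w=e^y-1-y$ we have $|y|+|e^y-1|\le C(w+\sqrt w)$. We conclude that, with an absolute constant,
\begin{equation}\label{TV}
\|\ln(\chi v)\|_{L^1(\omega)}\le C\sqrt\epsilon,\qquad \int_{|s|\le1+\delta}|\chi\,d\hat\sigma-d\omega|\le C\sqrt\epsilon .
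\end{equation}

\subsection{The upper bound}

We first construct signed measures $\tau=\tau_j$ of mass $k-\N$ with two properties. Their densities in $s$ are uniformly bounded and supported in a fixed compact subset of $(-1,1)$. For small $\delta$ and large $j$, the function $\chi_j=\exp(2(k-\N)\gamma-2G\tau)$ satisfies, on $\Sigma$,
\begin{equation}\label{chi}
|\ln\chi_j-\ln\chi|\le\epsilon\ \text{ for }|s|\le1+\delta,\qquad \chi_j\le(2+|s|)^{C_\chi}.
\end{equation}

The function $s(\theta)$ converges uniformly, and $\int\ln\chi\,d\omega_*=0$. So for large $j$, a fixed polynomial $\sum_{n=1}^M\alpha_n\cos n\theta$ is within $\epsilon/4$ of $\ln\chi$ on $I$. By \eqref{cos}, the measure
\[
\Big(k-\N-\frac12\sum_{n=1}^Mn\alpha_n\coth(n\gamma)\cos n\theta\Big)\omega
\]
makes $\ln\chi_j$ equal to this polynomial on $I$. Remove its part near $s=\pm1$ and spread that mass uniformly over $|s|\le\frac12$. The change has mass zero and can be made arbitrarily small in $L^{3/2}(ds)$, uniformly in $j$. Now
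\[
G(z,y)-\gamma=-\ln|s(z)-s(y)|+\ln\frac{2(z+y)}{|I|e^\gamma},
\]
and the last term is uniformly bounded and Lipschitz on $\Sigma^2$. So the change in $G\tau$ on $I$ is uniformly small. The same formula shows that the functions $\ln\chi_j$ are equicontinuous in $s$ and of size $O(\ln(2+|s|))$. This gives \eqref{chi}.

Since $\N\to\infty$, the measure $\varrho=\rho+\tau$ satisfies $\rho/2\le\varrho\le2\rho$ for large $j$, and it has mass $k$. Apply Lemma \ref{l:disc} to $\varrho$. Let $z_i\in I$ be the centroids given there, and take $B=\prod_i(z-z_i)/(z+z_i)$. By Taylor's formula,
\[
\sum_i\ln(z+z_i)-\int\ln(z+y)\,d\varrho(y)=O\Big(\sum_i|J_i|^2\Big)=o(1)
\]
uniformly on $\Sigma$. Consequently
\[
\hat B=e^{2\mathcal E-W+o(1)}\chi_j,\qquad \mathcal E\le C,
\]
where $C$ does not depend on $\chi$ or $\epsilon$.

By Proposition \ref{p:eq}(a), \eqref{chi} and the polynomial bound on $\tilde\sigma_j$, the set $|s|>1+\delta$ contributes $o(1)$ to the right side of \eqref{twoside}. On the remaining set we use \eqref{TV} and \eqref{chi}. Uniformly in $z\in\Sigma$, this gives
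\[
\int\varphi_z\hat B\,d\hat\sigma\le e^\epsilon\int\varphi_ze^{2\mathcal E}d\omega+C\sqrt\epsilon+o(1)=2e^\epsilon+C\sqrt\epsilon+o(1),
\]
where the last step is Lemma \ref{l:disc}. Since $\epsilon$ is arbitrary, Lemma \ref{l:FM} yields $\limsup e^{-L}\nu_k\le1$.

To prove (b), use the same definitions with $S_j$ replaced by $0$. Now $\hat\sigma$ does not depend on $j$, $L$ is bounded, and the right side of \eqref{entropy} is $0$. Choose $\chi$ with $\int_{[-1,1]}\chi\,d\hat\sigma<\epsilon$. The same $B$ gives $\limsup e^{-L}\nu_k\le C\epsilon$, which proves (b).

\subsection{The lower bound}\label{s:lower}

Let $B$ be any Blaschke product of degree $k$. By Lemma \ref{l:FM} and \eqref{twoside}, it suffices to show that $\int\hat B\,v\,d\omega\ge2-o(1)$, uniformly in $B$.

We work in the annulus. Define
\[
F(z)=\exp\int\ln\frac{z-y}{z+y}\,d\big(\rho+(k-\N)\omega\big)(y).
\]
This function is single valued because the total mass is $k$, and $F^{\pm1}$ are bounded. On the inner circle it is unimodular and has the same winding number as $B$. On the unit circle $\mathbb T$ we have $|B/F|^2=\hat B$.

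Write $\ln v=\sum_{n\ne0}\ell_n\zeta^n$ on $\mathbb T$, with $\ell_{-n}=\ell_n\in\R$, and put
\begin{equation}\label{D}
\ln D=\sum_{n\ge1}\ell_n\zeta^n+\sum_{n\ge1}\frac{\ell_n}{e^{2n\gamma}-1}(\zeta^n-\zeta^{-n}).
\end{equation}
Then $|D|=1$ on the inner circle and $|D|^2=v$ on $\mathbb T$. The first sum defines the Szeg\H{o} function of $v$, and the second is analytic across $\mathbb T$. So $\Phi=BD/F=\sum_{n\in\Z}\Phi_n\zeta^n$ lies in the Hardy class of the annulus. In the normalized $L^2(\mathbb T)$ norm, $\|\Phi\|^2=\int\hat Bv\,d\omega$.

On the inner circle, $\Phi$ is smooth and unimodular, with winding number zero. Thus $w_n=|\Phi_n|^2e^{-2n\gamma}$ satisfies
\begin{equation}\label{wind}
\sum_nw_n=1,\qquad\sum_nnw_n=0 .
\end{equation}
Also, $B$ takes the same value on the two sides of $I$. Hence $\Phi=\mathcal J\Phi$, where
\[
(\mathcal J\Psi)(\zeta)=\Omega(\zeta)\Psi(\bar\zeta),\qquad \Omega(\zeta)=\frac{D(\zeta)F(\bar\zeta)}{D(\bar\zeta)F(\zeta)}.
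\]
The operator $\mathcal J$ is self-adjoint and unitary on $L^2(\mathbb T)$, and it does not depend on $B$.

We claim that $\Omega\to0$ weak-$*$ in $L^\infty(\mathbb T)$. Since $\epsilon$ is arbitrary in \eqref{TV}, the functions $\ln v$ form a precompact sequence in $L^1(\mathbb T)$. By Kolmogorov's weak-type inequality, their conjugate functions are precompact in measure. The second sum in \eqref{D} stays in a normal family near $\mathbb T$. So the unimodular functions $D(\zeta)/D(\bar\zeta)$ are precompact in $L^1(\mathbb T)$. On the two half-circles,
\[
F(\bar\zeta)/F(\zeta)=\exp\big(\pm2\pi\ii\rho([z,b])\pm2\ii(k-\N)\theta\big).
\]
This tends to $0$ weak-$*$ by the last assertion of Lemma \ref{l:disc}, which proves the claim.

Let $\vartheta_n=1$ for $n\le0$ and $\vartheta_n=(1+2n\gamma)e^{-2n\gamma}$ for $n>0$. Put $\Psi=\sum_n\vartheta_n\Phi_n\zeta^n$. By \eqref{wind} and $0<\vartheta_n\le1$,
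\[
\alpha:=\langle\Phi,\Psi\rangle=\sum_n\vartheta_ne^{2n\gamma}w_n\ge\sum_n(1+2n\gamma)w_n=1,\qquad \|\Psi\|^2\le\alpha .
\]
Since $|\Phi_n|\le e^{n\gamma}$, the Fourier coefficients of $\Psi$ are at most $Ce^{-|n|\gamma_\Sigma/2}$ in modulus. So $\Psi$ lies in a fixed compact subset of $C(\mathbb T)$. By the claim, $\langle\mathcal J\Psi,\Psi\rangle=o(1)$ uniformly in $B$. Finally,
\[
2\alpha=\langle\Phi,\Psi+\mathcal J\Psi\rangle\le\|\Phi\|\,(2\alpha+o(1))^{1/2},
\]
whence $\|\Phi\|^2\ge2-o(1)$. This proves Proposition \ref{p:key}. \qed

\subsection{Eigenvalues of fixed index at the fronts}

\begin{prop}\label{p:lag}
Assume \eqref{edge} at $l=l_i$, and let $\beta=\beta_i$. Let $p\to\infty$ with direction tending to that of $\mathbf e_i$. Then, for fixed $k$,
\[
\nu_k[m_p]\sim\frac{c_i\,k!\,\Gamma(k+1+\beta)}{2\pi(2l)^{2k+1}}\,T^{-2k-1-\beta}e^{-V_p(l)} .
\]
\end{prop}

\begin{proof}
Put $y=T|z-l|$. By \eqref{front} and \eqref{edge}, the measures $T^{1+\beta}e^{V_p(l)}m_p$ converge to $c_iy^\beta e^{-y}dy$, with uniformly exponentially small tails. Among monic polynomials of degree $k$, the Laguerre polynomial $\pi_k$ minimizes $\int_0^\infty|\pi|^2y^\beta e^{-y}dy$. The minimum is $k!\,\Gamma(k+1+\beta)$.

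For the upper bound, place the zeros of $B$ at the points of $\Sigma$ that correspond to the zeros of $\pi_k$. Then $(2lT)^k|B|\to|\pi_k(y)|$ locally uniformly, and it is $O((1+y)^k)$. Now bound the norm in Lemma \ref{l:FM} by the trace $\int|B|^2dm_p/(4\pi z)$.

For the lower bound, take the optimal $B$ and test the form on $f=1/(z+l)$, for which $f(l)^2/\|f\|^2=1/(4\pi l)$. For each zero $w$ of $B$, we may assume that $T(w-l)$ converges in $\mathbb C\cup\{\infty\}$. Then $2lT|z-w|/|z+\bar w|$ converges locally uniformly in $y$, either to $|y-y_w|$ for some $y_w\in\mathbb C$, or to $\infty$. Restricting the integral to $y\le R$ and letting $R\to\infty$ gives the required bound, by the extremal property of $\pi_k$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:ray}}

Put $\Theta_\Delta(p)=\sum_{k\ge0}\arctan\exp((2\N-2k-1)\gamma+\Delta)$.

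\paragraph{Proof that (b) implies (a)}
Let $p_j\to\infty$ in $\mathcal C$ with convergent directions, and let $p_j'-p_j$ converge. The bands converge to a nondegenerate interval, and by (b) the values $S(p_j)$ converge to its Szeg\H{o} integral. So $(p_j,\sigma)$ is admissible. It remains so when $\sigma$ is multiplied by $\exp(h(\lambda-\lambda^{-1})-V_{p_j'-p_j})$. By Proposition \ref{p:key}(a), Lemma \ref{l:sum} applies to $m_{p_j'}$ with
\[
L_{j,k}=S(p_j)-\int V_{p_j'}\,d\omega-(2k+1)\gamma .
\]
The terms with $k<0$ in \eqref{U} sum to $o(1)$, so (a) holds with $\Delta=S$. Taking $p_j'=p_j$, we also get
\begin{equation}\label{Theta}
\Theta[m_p]=\Theta_S(p)+o(1),\qquad p\to\infty,\quad p\in\mathcal C .
\end{equation}

\paragraph{Proof that (a) implies (b)}
Let $p_j=(x_j,t_j)\to\infty$ in $\mathcal C$ with $\Delta(p_j)\to\Delta_*$, and put $p_j'=(\lfloor x_j\rfloor,t_j)$. The reference measure $\sigma'=e^{\Delta_*}dz$ has Szeg\H{o} integral $\Delta_*$ on every ray. By (a) and the first part of the proof, $e^{-V_{p_j'}}\sigma$ and $e^{-V_{p_j'}}\sigma'$ satisfy the hypothesis of Lemma \ref{l:rigid}. Apply it with $g_j=V_{p_j'-p_j}$, and use \eqref{Theta} for $\sigma'$. We find that the distance from $\Theta[m_p]-\Theta_{\Delta(p)}(p)$ to $\frac\pi2\Z$ tends to zero as $p\to\infty$ in $\mathcal C$.

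This difference is continuous on the connected sets $\mathcal C\cap\{|p|\ge R\}$. Hence it converges to a fixed multiple of $\pi/2$. Now $\Theta_{\Delta+2\gamma}=\Theta_\Delta+\pi/2+o(1)$. After adding a fixed integer multiple of $2\gamma$ to $\Delta$, we thus have
\begin{equation}\label{Theta2}
\Theta[m_p]=\Theta_\Delta(p)+o(1).
\end{equation}

Fix a ray in $\mathcal C$; on it $\Theta_\Delta=\frac\pi2\N+O(1)$. If $S=-\infty$ there, then Proposition \ref{p:key}(b) and \eqref{gap} give $\Theta[m_p]\le\frac\pi2(\N-M)+o(1)$ for every integer $M$. This contradicts \eqref{Theta2}. So $S$ is finite, and \eqref{Theta}, applied to this ray, gives $\Theta_S-\Theta_\Delta\to0$. For bounded $\Delta$ and large $p$ we have $\partial_\Delta\Theta_\Delta\ge\frac12\sech\gamma$. Hence $S=\Delta$ on every ray of $\mathcal C$. This proves (b) and the uniqueness of $\Delta$. \qed

\subsection{Proof of Theorem \ref{t:plane}}

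Let $\Theta^{\rm as}=\sum_{k\ge0}\arctan e^{L_k}$ in $\G$, and $\Theta^{\rm as}=0$ elsewhere. At the fronts $\Delta=-\beta\gamma+O(1)$, so $\Delta/\gamma$ is bounded on $\G$. Thus the numbers $L_k$ satisfy the growth condition of Lemma \ref{l:sum}.

\paragraph{Sufficiency}
Assume $S=\Delta$ and \eqref{edge}. We prove that
\begin{equation}\label{both}
u(p)=\mathcal U(p)+o(1),\qquad\Theta[m_p]=\Theta^{\rm as}(p)+o(1),\qquad p\to\infty\ \text{in }\R^2 .
\end{equation}
Take a sequence of points with convergent directions. We may assume that one of the following four cases holds.

\emph{Case 1: $p\notin\G$.} Then $V_p\ge0$ on $\Sigma$, and $V_p\to+\infty$ on $(l_1,l_2)$. By \eqref{edge}, $\sigma$ has no atoms at $l_1$ or $l_2$. So $m_p(\Sigma)\to0$, and \eqref{bounds} gives \eqref{both}.

\emph{Case 2: the limiting direction is in $\G$.} The sequence is admissible, as in the proof of Theorem \ref{t:ray}. Since $\mu_k\to0$, Proposition \ref{p:key}(a) and Lemma \ref{l:sum} give \eqref{both}.

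In the remaining cases, $p\in\G$ and $I$ shrinks to $l=l_i$.

\emph{Case 3: $\N\to\infty$.} We have \eqref{edge} and $e^S\sim c_i(|I|/4)^\beta$. So $\tilde\sigma_j$ obeys the polynomial bound and converges vaguely to $(2(1+s))^\beta ds$ on $s>-1$ if $i=1$, and to its mirror image if $i=2$. The logarithm of this density has arcsine mean zero. The sequence is therefore admissible, and we conclude as in Case 2.

\emph{Case 4: $\N\to\N_*<\infty$.} By Proposition \ref{p:eq}(c) and \eqref{front},
\[
e^{-\gamma}\sim\frac{\N}{2lT},\qquad e^{\Delta}\sim c_i\Big(\frac\N T\Big)^\beta,\qquad 2\N\gamma=-\int V_p\,d\omega=-V_p(l)-2\N+o(1).
\]
Together with Proposition \ref{p:lag}, this gives, for fixed $k$,
\[
L_k=2(\N-N_k)\gamma+O(1),\qquad \ln\nu_k-L_k=2(\N-N_k)-2N_k\ln\frac{\N}{N_k}+o(1).
\]
If $\N_*=N_k$, then $\ln\nu_k-L_k\to0$. If $\N_*\notin\{0,N_k\}$, the difference is bounded, and $L_k\to+\infty$ or $L_k\to-\infty$. If $\N_*=0$, then $L_k\to-\infty$ and $\ln\nu_k=-(2N_k+o(1))\ln T\to-\infty$. Multiplying $\sigma$ by $e^{h(\lambda-1/\lambda)}$ multiplies $c_i$ by $e^{2hA+o(1)}$. So the hypothesis of Lemma \ref{l:sum} holds for every $h$, and \eqref{both} follows.

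\paragraph{Necessity}
Assume \eqref{unif}. We treat the half-plane $t\ge0$. The half-plane $t\le0$ is treated in the same way, since changing $\beta$ on $t=0$ alters $\mathcal U$ and $\Theta^{\rm as}$ by $o(1)$.

Let $p_j\to\infty$ with convergent directions. If the limiting direction is in $\G$, let $\sigma'=e^{\Delta_*}dz$, where $\Delta_*=\lim\Delta(p_j)$. Otherwise let $\sigma'=c_1(z-l_1)^{\beta_1}dz$. The sufficiency part applies to $\sigma'$, with its own Szeg\H{o} integral and endpoint data. At points within a bounded distance of $p_j$, its functions $\mathcal U$ and $\Theta^{\rm as}$ differ from ours by $o(1)$. As before, Lemma \ref{l:rigid} shows that the distance from $\Theta[m_p]-\Theta^{\rm as}(p)$ to $\frac\pi2\Z$ tends to zero.

The function $\Theta^{\rm as}$ is continuous on the half-plane minus the origin. Indeed, at a finite point of the front we have $L_k=-2N_k\gamma+O(1)$ with $\gamma\to\infty$. Both $\Theta[m_p]$ and $\Theta^{\rm as}$ tend to zero along $t=0$, $x\to+\infty$. By connectedness,
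\begin{equation}\label{Theta3}
\Theta[m_p]=\Theta^{\rm as}(p)+o(1).
\end{equation}
On each ray in $\G$ this is \eqref{Theta2}, so $S=\Delta$.

It remains to prove \eqref{edge}. Let $t\to+\infty$, and choose $x$ so that $V_p(l_1)=-(1+\beta_1)\ln t$. For $\sigma'=c_1(z-l_1)^{\beta_1}dz$, formula \eqref{front} shows that
\[
e^{-V_p}\sigma'\to w\,\delta_{l_1}\ \text{ weakly},\qquad w=c_1\Gamma(1+\beta_1)V'_{\mathbf e_1}(l_1)^{-1-\beta_1}.
\]
By \eqref{Theta3}, and by \eqref{both} for $\sigma'$, we get $\Theta[m_p]\to\arctan(w/(4\pi l_1))<\pi/2$. So $\nu_0[m_p]$ is bounded. By \eqref{gap}, so are $\tr H[m_p]$ and $m_p(\Sigma)$. Every weak limit of $m_p$ is a point mass at $l_1$, and by the weak continuity of $\Theta$ its mass is $w$. By \eqref{front} and the monotonicity of Laplace transforms,
\[
\int e^{-tV_{\mathbf e_1}}d\sigma\sim w\,t^{-1-\beta_1}.
\]
Karamata's Tauberian theorem \cite[Section XIII.5]{Fel71} now gives $\sigma\{V_{\mathbf e_1}\le y\}\sim wy^{1+\beta_1}/\Gamma(2+\beta_1)$ as $y\to0$. This is \eqref{edge} for $i=1$. \qed

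\subsection{Proofs of Corollary \ref{c:train} and Proposition \ref{p:rate}}

\paragraph{Proof of Corollary \ref{c:train}}
The density of $\omega_I$ depends continuously on the nondegenerate interval $I$ in every $L^{q}$ with $1\le q<2$. By H\"older's inequality, $S$ is finite and continuous on $\G$. At the $i$-th front, $\int\ln|z-l_i|\,d\omega=\ln(|I|/4)+o(1)$, so $e^S\sim c_i(|I|/4)^{\beta_i}$. Condition \eqref{edge} is clear, and Theorem \ref{t:plane} applies.

For \eqref{train}, note that $X=V_p(l_1)$ and that $\nu_k\to0$ for $k>M$ by Proposition \ref{p:lag}. Apply Lemma \ref{l:sum} with $\N_j=0$ and $A_j=(\eta_1-\eta_1^{-1})/2$. For $k\le M$, take $L_{j,k}$ to be the logarithm of the expression in Proposition \ref{p:lag}; for $k>M$, take $L_{j,k}=-\infty$. \qed

\paragraph{Proof of Proposition \ref{p:rate}}
Let $\mathcal F_M$ be the set of $g\in C(\Sigma)$ for which the error for $r=e^g$ is at most $M\epsilon_n$ in modulus for all $n\le-M$. It is closed. Suppose that it has an interior point $g$. Then $g+\ln(1+\delta\cos jz)\in\mathcal F_M$ for all small $\delta$ and all $j$.

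As $j\to\infty$, the corresponding measures converge weakly to $e^gdz$. Their Szeg\H{o} integrals, however, converge to $S+\ln\frac12(1+\sqrt{1-\delta^2})$. Hence $U_{p,S'}(p)-U_{p,S}(p)\to0$ as $n\to-\infty$, for all $S'$ in an interval. Pass to a subsequence along which $\int V_p\,d\omega$ converges modulo $2\gamma$. It follows that $\nd(\cdot,\kappa)$ is constant on an interval, which is false. By Baire's theorem, the sets $\mathcal F_M$ do not cover $C(\Sigma)$. \qed

\appendix
\section{Discretization of the logarithmic potential}\label{a:disc}

Placing zeros at the centroids of cells of equal mass is a standard device; see \cite{Tot94}. We prove the version needed above.

\begin{lemma}\label{l:disc}
Let $\varrho=\varrho_j$ be measures on $[-1,1]$ of integer mass $k\to\infty$ that satisfy \eqref{doubling} with a fixed constant. Suppose that the densities of $\varrho/k$ converge locally uniformly on $(-1,1)$ to a positive continuous function $\varrho_*$. Divide $[-1,1]$ into consecutive intervals $J_1,\dots,J_k$ of mass one, with centroids $s_i$, and put
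\[
\mathcal E(s)=\sum_i\ln|s-s_i|-\int\ln|s-y|\,d\varrho(y).
\]
Then $\max_i|J_i|\to0$, and $\mathcal E\le C$ on $\R$, where $C$ depends only on the constant in \eqref{doubling}. Locally uniformly on $(-1,1)$,
\[
e^{2\mathcal E(s)}=2+2\cos\big(2\pi\varrho([-1,s])\big)+o(1).
\]
Finally, $\exp(2\pi\ii\varrho([-1,s]))\to0$ weak-$*$ in $L^\infty(-1,1)$. This last assertion does not require integer mass.
\end{lemma}

\begin{proof}
By \eqref{doubling}, $|J_i|\le Ck^{-1/3}$. Write $\mathcal E=\sum_i\mathcal E_i$, where
\[
\mathcal E_i(s)=\int_{J_i}\ln\Big|\frac{s-s_i}{s-y}\Big|\,d\varrho(y),\qquad D_i=\max_{y\in J_i}|s-y|.
\]
If $D_i\ge2|J_i|$, Taylor's formula at the centroid gives $|\mathcal E_i|\le2(|J_i|/D_i)^2$. Otherwise, the right inequality in \eqref{doubling} gives $\mathcal E_i\le\int_{J_i}\ln(2|J_i|/|s-y|)\,d\varrho\le C$. So in all cases $\mathcal E_i\le C(|J_i|/D_i)^2$.

Each $D_i$ increases as $s$ moves away from $[-1,1]$. To bound the sum, we may therefore assume that $s\in J_{i_0}$ for some $i_0$. If $n=|i-i_0|\ge1$, the convex hull of $s$ and $J_i$ has length $D_i$ and mass between $n$ and $n+1$. By \eqref{doubling}, $|J_i|/D_i\le Cn^{-1/3}$. Again by \eqref{doubling}, the $D_i$ are comparable when $n$ runs over a dyadic block on one side of $i_0$. So the sum of $|J_i|/D_i$ over such a block is bounded. Hence
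\[
\sum_{|i-i_0|>M}(|J_i|/D_i)^2\le CM^{-1/3},\qquad M\geq1.
\]
This proves $\mathcal E\le C$. For large $M$ it also gives $\sum_{|i-i_0|>M}|\mathcal E_i|\le CM^{-1/3}$.

Now let $s$ lie in a compact subset of $(-1,1)$, and put $\alpha=\varrho([-1,s])-i_0+\frac12\in[-\frac12,\frac12]$. On the $2M+1$ central cells, the density is constant up to a factor $1+o(1)$. Therefore
\[
\exp\sum_{|i-i_0|\le M}\mathcal E_i=\prod_{|n|\le M}|\alpha-n|\cdot\exp\Big(-\int_{-M-1/2}^{M+1/2}\ln|\alpha-y|\,dy\Big)+o(1).
\]
By Euler's product for the sine and Stirling's formula, the main term tends uniformly to $2|\sin\pi\alpha|$ as $M\to\infty$. This gives the formula for $e^{2\mathcal E}$.

For a compact interval $J\subset(-1,1)$,
\[
\int_Je^{2\pi\ii\varrho([-1,s])}\varrho_*(s)\,ds=\frac1k\int_Je^{2\pi\ii\varrho([-1,s])}d\varrho(s)+o(1)=o(1).
\]
The functions $\varrho_*1_J$ span a dense subspace of $L^1(-1,1)$, which proves the last assertion.
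\end{proof}

\end{document}
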